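\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\fpe}{\mathfrak{pe}}
\newcommand{\fspe}{\mathfrak{spe}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newenvironment{stm}[1]
 {\par\medskip\noindent{\bfseries #1.}\ \itshape\ignorespaces}{\par\medskip}

\begin{document}

\title[Classical invariants of Lie superalgebras]
{Classical invariants of Lie superalgebras\\ by evaluation at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite-dimensional complex superspace. Sergeev found generators
for the invariants of $\fgl(V)$, $\fsl(V)$, $\fosp(V)$, $\fpe(V)$ and
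$\fspe(V)$ in
$$
\fA=S(U\otimes V\oplus V^*\otimes W),
$$
where $U$ and $W$ are arbitrary finite-dimensional superspaces, and he found
the relations among the scalar products. We derive these results from one
observation: when $W=V$, an invariant that is a highest vector for the
polarization operators, suitably ordered, cannot vanish at the identity
matrix. The only representation theory we assume is that of the symmetric
groups.
\end{abstract}

\subjclass{17A70 (Primary) 13A50 (Secondary)}
\keywords{Lie superalgebras, fundamental theorems of invariant theory, super Pfaffian.}

\maketitle

This paper gives a new proof of the description of generators and relations in
\cite{S3} (Theorems 2.1, 2.2, 3.6, 4.3, 4.5, 5.2, 6.2, 6.3.2 and 7.3 there).
The queer series, named in the abstract of \cite{S3} but treated only in
\cite{S2}, are not considered.

Sergeev's proof rests on \cite{S2}, on typical and induced modules, and on
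separate tensor computations for $\fsl$, $\fosp$ and $\fspe$. For the
orthosymplectic and periplectic supergroups, the simplest later proof known to
me that the scalar products generate is that of Deligne, Lehrer and Zhang
\cite{DLZ}; see also \cite{LZ1}. It uses faithfully flat descent for
superschemes and extension in codimension two. The remaining invariants of
$\fosp(V)$ are obtained from that theorem and an invariant integral in
\cite{LZ3}, and the relations are studied in \cite{LZ2,C}. We use none of these
tools, nor Weyl's theorems for the classical groups. All five series are
governed by Theorem 1.6, which is proved by inspecting the lowest term of a
Taylor expansion.

Several ingredients are borrowed. The principle that an open Borel orbit forces
multiplicity one is classical \cite{VK}. Howe \cite{H} bases ordinary invariant
theory on multiplicity-free actions, and Sherman \cite{Sh} studies open Borel
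orbits, and the nonvanishing of highest vectors on them, for supervarieties.
Lemmas 1.1 and 1.3 are standard \cite{S1,BR}, and we include their proofs. The
polynomials (3.1), (5.1) and (7.1) come from \cite{S2}, with (5.1) written as in
\cite{LZ3}; we verify their properties directly. Products of highest vectors
are used in \cite{DEP,S2,LZ3}. The periplectic case of Lemma 1.5, the vectors
$\pi_dD_\nu$ of Lemma 6.2, and their use in generating ideals are due to
Nagpal, Sam and Snowden \cite[\S2]{NSS}.

\section*{\S 1. Preliminaries}

The ground field is $\C$, and the sign rule is in force. A superspace $W$ of
dimension $p|q$ has a basis $w_s$ indexed by
$R_W=\{1,\dots,p;\bar1,\dots,\bar q\}$, the barred indices being odd. We use
several total orders on $R_W$, all of them natural on the even indices and on
the odd ones. The two extreme orders are called \emph{even-first} and
\emph{odd-first}. Given an order, a \emph{highest vector} of a $\fgl(W)$-module
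is a nonzero weight vector killed by the matrix units $w_t\mapsto w_s$ with
$s<t$.

The conjugate of a partition $\lambda$ is $\lambda'$, and $(a^b)$ is the
rectangle with $b$ rows of length $a$. The sum $\lambda+\nu$ is taken row by
row, and $\lambda\cup\nu=(\lambda'+\nu')'$. Put $x_+=\max(x,0)$. Let $S^\lambda$
be the irreducible $\fS_N$-modules, and define $W^\lambda$ by
$W^{\otimes N}=\bigoplus S^\lambda\otimes W^\lambda$.

\begin{stm}{1.1. Lemma}
{\rm a)} The nonzero $W^\lambda$ are irreducible, pairwise nonisomorphic
$\fgl(W)$-modules.

{\rm b)} $W^\lambda\ne0$ if and only if $\lambda_{p+1}\le q$. In that case its
highest weight $\omega=\omega(\lambda)$ is
$$
\omega_i=\bigl(\lambda_i-\#\{j:\bar j<i\}\bigr)_+,\qquad
\omega_{\bar j}=\bigl(\lambda'_j-\#\{i:i<\bar j\}\bigr)_+ .\eqno(1.1)
$$

{\rm c)} $S(U\otimes W)=\bigoplus_\lambda U^\lambda\otimes W^\lambda$.
\end{stm}

\begin{proof}
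a) The commutant of $\fS_N$ in $\End(W)^{\otimes N}$ is spanned by the
symmetrizations of the tensors
$a_1\otimes\dots\otimes a_j\otimes1\otimes\dots\otimes1$. Up to a nonzero factor
and terms with smaller $j$, such a symmetrization is the product of the
operators by which $a_1,\dots,a_j\in\fgl(W)$ act. So $\fgl(W)$ generates the
commutant, which is $\bigoplus\End(W^\lambda)$. The identity matrix separates
different $N$.

b) The subspace of weight $(c_s)$ in $W^{\otimes N}$ is induced from the
character of $\prod\fS_{c_s}$ that is trivial for even $s$ and is the sign for
odd $s$. By Pieri's rule, the multiplicity of $(c_s)$ in $W^\lambda$ is the
number of ways to build $\lambda$ by adding, for each $s$ in turn, a strip of
$c_s$ cells, horizontal for even $s$ and vertical for odd $s$. By induction,
after $i$ even and $j$ odd steps the diagram avoids the cell $(i+1,j+1)$. It
therefore lies in the union of the first $i$ rows and the first $j$ columns of
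$\lambda$. Thus $\lambda_{p+1}\le q$ is necessary. If it holds, we may take the
whole of this union at every step. This gives the weight (1.1), and no weight
has a larger partial sum.

c) We have $S^N(U\otimes W)=(U^{\otimes N}\otimes W^{\otimes N})_{\fS_N}$, and
the $S^\lambda$ are self-dual.
\end{proof}

\subsection*{1.2. Types}
The algebras and spaces of invariants considered below are sums of spaces
$(M\otimes W^{\otimes N})_{\fS_N}$, where the $\fS_N$-modules $M$ do not depend
on $W$. So each of them has the form $F=\bigoplus M_\lambda\otimes W^\lambda$
with $M_\lambda$ independent of $W$. We call
$F[\lambda]=M_\lambda\otimes W^\lambda$ the component of \emph{type} $\lambda$,
and say that $\lambda$ \emph{occurs} $\dim M_\lambda$ times in $F$. All our maps,
multiplication included, come from maps of $\fS_N$-modules, and hence from maps
of the spaces $M_\lambda$. Therefore:

\smallskip
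\emph{The multiplicity of $\lambda$, the injectivity of a map on $F[\lambda]$,
and the inclusion of $F[\lambda]$ in a product of components may be checked for
any one $W$ with $W^\lambda\ne0$.}
\smallskip

When $U$ is present, a type is a pair $(\mu,\lambda)$, corresponding to
$U^\mu\otimes W^\lambda$. The same principle holds, and operations and
conditions on types apply to both members of the pair.

From now on $\dim V=n|m$ and $V\neq0$. Call $\lambda$ a \emph{hook} type if
$\lambda_{n+1}\le m$. By Lemma 1.1, only hook types occur in $\fA$. So all
questions about $\fA$ may be settled with $W=V$ and $U=V^*$.

\medskip
The next lemma serves to write down bases of components. For a tableau $t$ of
shape $\lambda$ with $N$ cells, let $a_t$ be its row symmetrizer and $b_t$ its
column antisymmetrizer. Put $e_t=a_tb_t$ and $\tilde e_t=b_ta_t$. Recall
\cite[Lecture 4]{FH} that on $S^\lambda$ the operators $a_t,b_t$ have rank one
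and $e_t,\tilde e_t$ are nonzero multiples of projections of rank one, while
$e_t,\tilde e_t$ kill the other $S^\mu$. In particular, for any superspace $E$,
the parts of type $\lambda$ in $a_tE^{\otimes N}$ and $b_tE^{\otimes N}$ are
$e_tE^{\otimes N}$ and $\tilde e_tE^{\otimes N}$. Both are copies of $E^\lambda$.

Regard a sequence $J\in R_W^N$ as a filling of $t$. It is \emph{semistandard} if
its rows and columns weakly increase in the even-first order, no even index
repeats in a column, and no odd index repeats in a row. Put
$w_J=w_{j_1}\otimes\dots\otimes w_{j_N}$. For $\tau\in E^{\otimes N}$, let
$\tau(J)$ be the image of $\tau\otimes w_J$ in $S^N(E\otimes W)$.

\begin{stm}{1.3. Lemma}
Let $J$ run over the semistandard sequences.

{\rm a)} The $e_tw_J$ form a basis of $e_tW^{\otimes N}$, and likewise for
$\tilde e_t$.

{\rm b)} If $\tau\ne0$ lies in $e_tE^{\otimes N}$ or in
$\tilde e_tE^{\otimes N}$, then the $\tau(J)$ form a basis of
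$\tau\otimes W^\lambda\subset E^\lambda\otimes W^\lambda$.
\end{stm}

\begin{proof}
a) By the proof of Lemma 1.1 b), there are $\dim W^\lambda$ such sequences.
Define the height of a filling as the sum, over all cells, of the row number
times the position of the entry in $R_W$. Row permutations preserve height. A
column permutation $\sigma$ either lowers the height of a semistandard $J$ or
only permutes equal odd entries, and in the latter case
$\operatorname{sgn}(\sigma)\sigma w_J=w_J$. So $e_tw_J$ is a positive multiple of
$a_tw_J$ plus terms of smaller height. The $a_tw_J$ are nonzero and involve
disjoint sets of basis tensors, which proves independence. For $\tilde e_t$,
interchange rows with columns and even with odd.

b) If $\tau\in e_tE^{\otimes N}$, then $\tau(J)$ is a fixed nonzero multiple of
the image of $\tau\otimes\tilde e_tw_J$. The invariant form on $S^\lambda$ pairs
the lines $e_tS^\lambda$ and $\tilde e_tS^\lambda$ nontrivially, since
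$\tilde e_t$ is adjoint to $e_t$ and $e_t^2\ne0$. Now apply a). The other case
is symmetric.
\end{proof}

\subsection*{1.4. The three cases}
We view $\fA$ as the algebra of polynomials in the entries of two even
supermatrices. The columns of $X$ are the vectors $v_s$, $s\in R_W$, and the
rows of $Y$ are the covectors $v_r^*$, $r\in R_U$. The algebras $\fgl(V)$,
$\fgl(W)$ and $\fgl(U)$ act through the vector fields
$$
(\delta X,\delta Y)=(aX,-Ya),\qquad (Xb,0),\qquad (0,cY).
$$
As usual, in matrix computations the odd blocks of $a,b,c$ are given odd
parameters as entries. A highest vector for $\fgl(U)\oplus\fgl(W)$ is an
eigenvector of the fields with $b$ upper triangular and $c$ lower triangular.

Let $\xi_i$, $i\in R_V$, be the coordinates on $V$. We consider the following
cases.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\fg&\fg'&B&\chi(h)&\fR\\ \hline
\fgl(V)&\fsl(V)&\text{none}&\prod h_i/\prod h_{\bar j}&S(U\otimes W)\\
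\fosp(V)&\fosp(V)&\sum\xi_i^2+2\sum\xi_{\overline{2j-1}}\,\xi_{\overline{2j}}
 &\prod h_i&S(S^2W)\\
\fpe(V)&\fspe(V)&\sum\xi_i\xi_{\bar i}&\prod h_i&S(\Pi S^2W)
\end{array}
$$
In the table $i$ runs from $1$ to $n$, and $\Pi$ is the change of parity. We
have $m=2r$ in the second case and $m=n$ in the third. In these two cases $\fg$
is the annihilator of the quadratic form $B$. This form identifies $V^*$ with
$V$ or $\Pi V$, so there we may and do omit $U$ and $Y$.

The \emph{scalar products} are the entries $(v_r^*,v_s)$ of $YX$ in the first
case. In the other two they are the entries $(v_s,v_t)$ of the Gram matrix, that
is, up to constant factors, the coefficients of the quadratic form $B\circ X$ on
$W$. Let $\phi:\fR\to\fA$ send the standard generators $z_{st}$ of $\fR$ to the
scalar products. Its kernel is the ideal of relations.

Let $H$ be the group of invertible complex diagonal matrices $h$ that preserve
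$B$, if there is one. It normalizes $\fg'$ and acts diagonalizably on $\fA$. The
kernel of its character $\chi$ lies in the connected group with Lie algebra
$\fg'_{\bar0}$. Hence the algebra $\fI=\fA^{\fg'}$ is the direct sum, over the
distinct powers $\chi^k$, of the spaces
$$
\fI_k=\{f\in\fI:\ f(hX,Yh^{-1})=\chi(h)^kf(X,Y)\text{ for all }h\in H\}.
$$
Since $\fg=\fg'+\operatorname{Lie}H$, the elements of $\fI_k$ are eigenvectors
of $\fg$. For $\fgl(V)$ and $\fpe(V)$ we have $\fI_0=\fA^\fg$. In all cases
$\phi(\fR)\subset\fI_0$.

For $\fgl(V)$ and $\fosp(V)$, call the even-first and odd-first orders on $R_V$
\emph{good}. For $\fpe(V)$ the good order is $\bar1<1<\bar2<2<\dots<\bar n<n$.

\begin{stm}{1.5. Lemma}
Let $\fg=\fosp(V)$ or $\fpe(V)$, and let $\fb\subset\fgl(V)$ consist of the
upper triangular matrices for a good order. Then $\fb\cdot B=S^2(V^*)$.
Consequently $\fg+\fb=\fgl(V)$.
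\end{stm}

\begin{proof}
For $i\in R_V$, let $i^*$ be the index paired with $i$ in $B$. It is $i$ or a
neighbour of $i$, and $i^*\le i$ when $\xi_i$ is even. So $i^*\le j$ for every
nonzero monomial $\xi_i\xi_j$ with $i\le j$. The field
$\xi_j\,\partial/\partial\xi_{i^*}$ therefore comes from $\fb$, and it sends $B$
to a nonzero multiple of $\xi_i\xi_j$. The last assertion follows because $\fg$
is the kernel of $a\mapsto a\cdot B$.
\end{proof}

\begin{stm}{1.6. Theorem}
{\rm a)} The map $\phi$ is injective on the components of hook type and zero on
all others.

{\rm b)} Let $W=V$, $U=V^*$, and fix a good order. No highest vector of $\fI_k$
vanishes at the point $o$ given by $X=Y=1$.

{\rm c)} Every type occurs at most once in $\fI$. If $(\mu,\lambda)$ occurs in
$\fI_k$, then for every good order
$$
h^{\omega(\lambda)-\omega(\mu)}=\chi(h)^k\quad\text{for all }h\in H.\eqno(1.2)
$$
For $\fosp(V)$ and $\fpe(V)$, omit $U$, $Y$ and $\omega(\mu)$.
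\end{stm}

\begin{proof}
Only hook types occur in $\fA$, so $\phi$ kills the others. By 1.2 we may now
take $W=V$ and $U=V^*$ throughout.

a) The differential of $X\mapsto B\circ X$ at $o$ is onto by Lemma 1.5. So is
the differential of $(X,Y)\mapsto YX$. Thus the scalar products, minus their
values at $o$, have linearly independent linear terms at $o$. A nonzero
polynomial in them then has a nonzero lowest Taylor term. So $\phi$ is
injective.

b) A highest vector $f\in\fI_k$ is an eigenvector of the fields of 1.4 with
$a\in\fg$, $b$ upper triangular and $c$ lower triangular. Their values at $o$
span the tangent superspace. Indeed, for $\fosp(V)$ and $\fpe(V)$ they span
$\fg+\fb$. For $\fgl(V)$ they give the pairs $(a+b,\,c-a)$, and every pair of
matrices has this form.

Let $f_d\ne0$ be the lowest homogeneous term, of degree $d$, in the Taylor
expansion of $f$ at $o$. Suppose that $d>0$. For each of our fields $D$, the
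part of degree $d-1$ of the relation $Df\in\C f$ says that the constant field
$D(o)$ kills $f_d$. So all partial derivatives of $f_d$, even and odd, vanish.
This is impossible. Hence $d=0$, that is, $f(o)\ne0$.

c) By b), evaluation at $o$ is injective on the space spanned by the highest
vectors of a given type in $\fI_k$. So this space has dimension at most one.
For such a vector $f$, compute $f(h,h^{-1})$ first by the action on $U$ and $W$
and then by the action on $V$. We get
$h^{\omega(\lambda)-\omega(\mu)}f(o)=\chi(h)^kf(o)$, which is (1.2). Finally,
(1.2) shows that the type determines $\chi^k$.
\end{proof}

The algebra $\fR$ does not depend on $V$. By a), it embeds in $\fI_0$ up to any
given degree once $n$ and $m$ are large. Thus \emph{every type occurs at most
once in $\fR$, and a type that occurs in $\fR$ occurs in $\fI_0$ for large $V$}.
Also, by a) and c), \emph{to prove $\phi(\fR)=\fI_0$ it suffices to show that
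every type of $\fI_0$ occurs in $\fR$}.

\begin{stm}{1.7. Corollary}
Let $\fg=\fgl(V)$ or $\fosp(V)$, and let $\lambda=(\rho\cup\beta)+\alpha$.

{\rm a)} Suppose that $\rho$ occurs in $\fI_k$, that $\alpha,\beta$ occur in
$\fI_0$, that $\alpha$ has at most $n$ rows, and that $\beta$ has at most $m$
columns. Then $\lambda$ occurs in $\fI_k$, and
$\fI_k[\lambda]\subset\fI_k[\rho]\,\fI_0[\beta]\,\fI_0[\alpha]$.

{\rm b)} If $\rho,\alpha,\beta$ occur in $\fR$, then so does $\lambda$, and
$\fR[\lambda]\subset\fR[\rho]\,\fR[\beta]\,\fR[\alpha]$.
\end{stm}

\begin{proof}
Take $W=V$ and $U=V^*$. By Theorem 1.6 b), the product of highest vectors of
$\fI_k$ and $\fI_0$ for the same good order is nonzero, so it is again a highest
vector. By (1.1), we have $\omega(\rho)+\omega(\beta)=\omega(\rho\cup\beta)$ in
the odd-first order, and $\omega(\rho\cup\beta)+\omega(\alpha)=\omega(\lambda)$
in the even-first order. Since the components are irreducible, these two steps
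give a). For b), apply a) with $k=0$ and $V$ large.
\end{proof}

Every partition $\lambda$ containing a rectangle $\rho=(a^b)$ has the form
$(\rho\cup\beta)+\alpha$. Here $\alpha$ is the part of $\lambda$ to the right of
column $a$, and $\beta$ is the part of the first $a$ columns below $\rho$. We
call this \emph{cutting $\lambda$ along $\rho$}.

\subsection*{1.8. Polarization}
Let $t$ be a tableau of shape $\rho$. Suppose that $0\ne f\in\fI_k[\rho]$
depends only on even vectors and has degree $\rho_i$ in $v_i$. Then $f$ is an
element of $\bigotimes_iS^{\rho_i}(V^*)=a_tV^{*\otimes N}$. The corresponding
tensor $\tau$ is the \emph{complete polarization} of $f$. It is the multilinear
form, symmetric along the rows of $t$, that returns $f$ when $v_i$ is put
throughout row $i$. Since $f$ has type $\rho$, we have
$\tau\in e_tV^{*\otimes N}$. If instead $f$ depends only on odd vectors and has
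degree $\rho'_j$ in $v_{\bar j}$, we get $\tau\in\tilde e_tV^{*\otimes N}$ in the
same way.

Put $f(J)=\tau(J)$. Up to sign, this is the value of $\tau$ at
$v_{j_1},\dots,v_{j_N}$, and it makes sense for every $W$. By Lemma 1.3 b) and
Theorem 1.6 c), \emph{the $f(J)$ with $J$ semistandard form a basis of
$\fI_k[\rho]$}. If $f$ also depends on covectors, all of one parity, we polarize
in them too and obtain a basis $f(I,J)$.

\medskip\noindent\emph{Remark.}
By Theorem 1.6 c), the image of a Young symmetrizer, or of a pair of them,
contains at most one invariant tensor up to a factor. Lemma 1.3 b) applies to
this tensor however it is written. The generators $F_{\pm k}$, $R$ and
$PPf_{\pm k}$ of \cite{S3} are the polynomials attached in this way to the
invariant tensors of the rectangular shapes found below, so our theorems cover
them. In \cite{S3} the tensors are constructed through expansions in a basis.
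We neither use nor rederive the coefficients of those expansions; the closed
formulas (3.1), (5.1) and (7.1) take their place.

\section*{\S 2. The invariants of $\fgl(V)$}

\begin{stm}{2.1. Theorem}
The scalar products $(v_r^*,v_s)$ generate $\fA^{\fgl(V)}$. The types of this
algebra are the hook types $(\lambda,\lambda)$.
\end{stm}

\begin{proof}
For $k=0$, condition (1.2) gives $\omega(\lambda)=\omega(\mu)$, so
$\lambda=\mu$. Every type $(\lambda,\lambda)$ occurs in $\fR$ by Lemma 1.1 c).
Apply Theorem 1.6.
\end{proof}

Let $P_t(I,J)$ be the image of $e_tu_I\otimes w_J$ in $\fR=S(U\otimes W)$.

\begin{stm}{2.2. Theorem}
Fix a tableau $t$ of shape $\rho=((m+1)^{n+1})$. The $P_t(I,J)$ with $I$ and $J$
semistandard generate the ideal of relations among the $(v_r^*,v_s)$.
\end{stm}

\begin{proof}
By Theorem 1.6 a), the kernel of $\phi$ is the sum of the $\fR[\lambda,\lambda]$
with $\lambda\supset\rho$. Cut $\lambda$ along $\rho$. Corollary 1.7 b) shows
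that $\fR[\rho,\rho]$ generates the kernel, and by Lemma 1.3 the $P_t(I,J)$ form
a basis of $\fR[\rho,\rho]$.
\end{proof}

\section*{\S 3. The invariants of $\fsl(V)$}

Take $n$ even vectors and $m$ odd covectors, and write
$$
X=\begin{pmatrix}P\\ \Theta\end{pmatrix},\qquad
Y=\begin{pmatrix}\Psi&Q\end{pmatrix},\qquad Z=YX=\Psi P+Q\Theta .
$$
The square blocks $P,Q$ have even entries, while $\Theta,\Psi,Z$ have odd
entries. For $k\ge1$ put
$$
f_k=(\det P\,\det Q)^k\prod_{r,s}Z_{rs}.\eqno(3.1)
$$
Define $f_{-k}$ by the same formula, starting from $m$ odd vectors and $n$ even
covectors, with $X=\binom{\Theta}{P}$ and $Y=(Q\ \ \Psi)$.

\begin{stm}{3.1. Lemma}
The polynomial $f_k$ is a nonzero element of $\fI_k$ of type
$\rho_k=\bigl((m^{n+k}),((m+k)^n)\bigr)$. The polynomial $f_{-k}$ is a nonzero
element of $\fI_{-k}$, and its type $\rho_{-k}$ is the same pair reversed.
\end{stm}

\begin{proof}
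The determinants are not zero divisors, so we may invert them. Also
$\prod Z_{rs}\ne0$ by Theorem 1.6 a), so $f_k\ne0$. A matrix $a$ with blocks
$a_{00},a_{01},a_{10},a_{11}$ acts by $\delta P=a_{00}P+a_{01}\Theta$ and
$\delta Q=-\Psi a_{01}-Qa_{11}$. Since odd entries anticommute,
$$
\delta\log(\det P\det Q)
=\tr a_{00}-\tr a_{11}+\tr\bigl(a_{01}(\Theta P^{-1}+Q^{-1}\Psi)\bigr).
$$
Here $\Theta P^{-1}+Q^{-1}\Psi=Q^{-1}ZP^{-1}$. The invariant $\prod Z_{rs}$
annihilates every entry of $Z$, so $\delta f_k=k(\tr a_{00}-\tr a_{11})f_k$.
Thus $f_k\in\fI_k$.

The substitution $(X,Y)\mapsto(Xg,g'Y)$ with $g\in GL(n)$, $g'\in GL(m)$
multiplies $f_k$ by $(\det g)^{m+k}(\det g')^{n+k}$. By (1.1), this gives its
type. For $f_{-k}$, interchange the block indices $0,1$ and the numbers $n,m$ in
these two computations.
\end{proof}

\begin{stm}{3.2. Theorem}
The algebra $\fA^{\fsl(V)}$ is generated by the scalar products and the
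polynomials $f_{\pm k}(I,J)$, where $k\ge1$ and $I,J$ are semistandard fillings
of the two rectangles of $\rho_{\pm k}$.
\end{stm}

\begin{proof}
Let $(\mu,\lambda)$ occur in $\fI_k$ with $k\ge1$. In the even-first order,
(1.2) reads
$$
\lambda_i=\mu_i+k\quad(i\le n),\qquad
(\mu'_j-n)_+=(\lambda'_j-n)_++k\quad(j\le m).
$$
So $\mu$ contains $(m^{n+k})$. Put $\alpha=(\mu_1-m,\dots,\mu_n-m)$ and
$\beta=(\lambda_{n+1},\lambda_{n+2},\dots)$. Then $\beta$ has at most $m$
columns, and
$$
(\mu,\lambda)=\bigl(\rho_k\cup(\beta,\beta)\bigr)+(\alpha,\alpha).
$$
Theorem 2.1, Lemma 3.1 and Corollary 1.7 a) give $\fI_k=\fI_k[\rho_k]\,\fI_0$.
For $\fI_{-k}$, interchange $\lambda$ and $\mu$. Now use 1.8.
\end{proof}

\section*{\S 4. The absolute invariants of $\fosp(V)$}

Here $m=2r$, and $H$ is given by $h_i=\pm1$ and
$h_{\overline{2j-1}}\,h_{\overline{2j}}=1$. The \emph{absolute} invariants are
the elements of $\fI_0$. They are the $\fosp(V)$-invariants fixed by
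$O(V_{\bar0})$, as in \cite[5.3]{S2}. (In \cite[\S4]{S3} the operator $-1$ is
used in place of a reflection. This is equivalent for odd $n$. For even $n>0$ a
reflection is needed, since $-1$ fixes the polynomial (5.1).)

In the odd-first order, (1.2) says that a type $\lambda$ of $\fI_k$ satisfies
$$
\lambda'_{2j-1}=\lambda'_{2j}\quad(j\le r),\qquad
(\lambda_i-m)_+\equiv k \pmod 2\quad(i\le n).\eqno(4.1)
$$
The first condition means that all rows of length at most $m$ have even length.
As $\lambda$ is a hook type, the longer rows are among the first $n$.

\begin{stm}{4.1. Theorem}
The scalar products $(v_s,v_t)$ generate $\fI_0$. The types of $\fR$ are the
partitions with even rows, and the types of $\fI_0$ are the hook types among
them.
\end{stm}

\begin{proof}
By (4.1), every type of $\fI_0$ has even rows. Taking $V$ large, we see that the
same holds for $\fR$. Conversely, a nonempty partition with even rows is built
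from copies of $(2)$ by the operations $+$ and $\cup$, so it occurs in $\fR$ by
Corollary 1.7 b). Apply Theorem 1.6.
\end{proof}

Let $t$ be the tableau of shape $\rho=((2r+2)^{n+1})$ numbered along the rows.
Define $\psi:W^{\otimes N}\to\fR$ by $\psi(w_I)=z_{i_1i_2}z_{i_3i_4}\cdots$, and
put $Pf_t(I)=\psi(e_tw_I)$.

\begin{stm}{4.2. Theorem}
The $Pf_t(I)$ with $I$ semistandard generate the ideal of relations among the
$(v_s,v_t)$.
\end{stm}

\begin{proof}
The kernel of $\phi$ is the sum of the $\fR[\lambda]$ with even rows and
$\lambda_{n+1}>2r$. Such a $\lambda$ contains $\rho$, and cutting along $\rho$
gives $\alpha,\beta$ with even rows. By Corollary 1.7 b), $\fR[\rho]$ generates
the kernel.

By Lemma 1.3 a), it remains to show that $\psi$ is nonzero on
$e_tW^{\otimes N}$. We may take $W=\C^{n+1|0}$. Let $I$ have $i$ throughout row
$i$. Then $w_I\in a_tW^{\otimes N}$, so its component of type $\rho$ lies in
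$e_tW^{\otimes N}$. It is therefore enough that $\psi(w_I)=\prod z_{ii}^{r+1}$
have a nonzero component of type $\rho$. For the Hermitian product on $\fR$
induced from $W$, distinct monomials are orthogonal, and so are components of
distinct types. Our monomial appears in $\det(z_{ij})^{r+1}\in\fR[\rho]$, so it
is not orthogonal to $\fR[\rho]$.
\end{proof}

\section*{\S 5. The relative invariants of $\fosp(V)$}

If $n=0$, then $\fI=\fI_0$. Let $n>0$, so that $\fI=\fI_0\oplus\fI_1$. Take $n$
even vectors and write $X=\binom{P}{\Theta}$ as in \S3. Their Gram matrix is
$Z=P^\top P+\Theta^\top C\Theta$, where $C$ is the skew matrix of $B$ on
$V_{\bar1}$ and $\top$ is the ordinary transpose. Put $L=\Theta P^{-1}$ and
$$
\Omega=(\det P)^{m+1}\det(1+L^\top CL)^{(m+1)/2}.\eqno(5.1)
$$
The last factor is defined by the binomial series. This series terminates,
because the entries of $L$ are odd.

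\begin{stm}{5.1. Lemma}
$\Omega$ is a polynomial. It is a nonzero element of $\fI_1$ of type
$\rho=((m+1)^n)$.
\end{stm}

\begin{proof}
The last factor in (5.1) is a polynomial in the entries of $L$. Since the
entries of $\Theta$ anticommute, a product of $j$ entries from one row of $L$ is
a combination of $j\times j$ minors of $P^{-1}$, with coefficients polynomial in
$\Theta$. By Jacobi's identity, each such minor is, up to sign, a minor of $P$
divided by $\det P$. So each of the $m$ rows of $L$ contributes at most one
factor $\det P$ to the denominator of a monomial. Hence $\Omega$ is a
polynomial.

We have $\Omega^2=(\det Z)^{m+1}$, so $2\Omega\,\delta\Omega=0$ for every field
$\delta$ from $\fosp(V)$. Since $\Omega$ becomes invertible when $\det P$ is
inverted, $\delta\Omega=0$. Finally, $\det(1+L^\top CL)=\det Z/(\det P)^2$ is
unchanged by $X\mapsto hXg$ for $h\in H$ and $g\in GL(n)$. As $m+1$ is odd, this
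substitution multiplies $\Omega$ by $\chi(h)(\det g)^{m+1}$.
\end{proof}

\begin{stm}{5.2. Theorem}
The algebra $\fA^{\fosp(V)}$ is generated by the scalar products and the
polynomials $\Omega(J)$, where $J$ is a semistandard filling of $((2r+1)^n)$.
\end{stm}

\begin{proof}
Let $\lambda$ occur in $\fI_1$. By (4.1), its first $n$ rows are odd and longer
than $m$, and the others are even and of length at most $m$. Cut $\lambda$ along
$\rho$. Then $\alpha$ and $\beta$ have even rows, $\alpha$ has at most $n$ rows,
and $\beta$ has at most $m$ columns. Theorem 4.1, Lemma 5.1 and Corollary 1.7 a)
give $\fI_1=\fI_1[\rho]\,\fI_0$. Now use 1.8.
\end{proof}

\section*{\S 6. The invariants of $\fpe(V)$}

Here $m=n$, and $H$ is given by $h_{\bar i}=h_i^{-1}$.

\begin{stm}{6.1. Lemma}
Let $\lambda$ occur in $\fI_k$ and have $d$ diagonal cells. Then $d\le n$ and
$$
\lambda_i=\lambda'_i+1+k\quad\text{for }i\le d.\eqno(6.1)
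$$
If $k\ne0$, then $d=n$.
\end{stm}

\begin{proof}
We have $d\le n$ because $\lambda$ is a hook type. In the good order, (1.2)
reads $(\lambda_i-i)_+-(\lambda'_i-i+1)_+=k$ for $i\le n$. For $i\le d$ this is
(6.1). For $i>d$ the left side is zero.
\end{proof}

Let $\dim W=d|d$. For $1\le s,t\le d$, the generators $z_{s\bar t}$ of $\fR$ are
even, while $z_{st}=z_{ts}$ and $z_{\bar s\bar t}=-z_{\bar t\bar s}$ are odd. For
a partition $\nu$ with at most $d$ rows, put
$$
\pi_d=\prod_{s\le t\le d}z_{st},\qquad
\bar\pi_d=\prod_{s<t\le d}z_{\bar s\bar t},\qquad
D_\nu=\prod_j\det(z_{s\bar t})_{s,t\le\nu'_j}.
$$

\begin{stm}{6.2. Lemma}
In the even-first order, $\pi_dD_\nu$ is a highest vector, of weight
$\omega_i=\nu_i+d+1$, $\omega_{\bar i}=\nu_i$. In the odd-first order,
$\bar\pi_dD_\nu$ is a highest vector, of weight $\omega_i=\nu_i$,
$\omega_{\bar i}=\nu_i+d-1$.
\end{stm}

\begin{proof}
Both products are nonzero and have the stated weights. The even raising
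operators kill the leading minors and the top exterior products $\pi_d$,
$\bar\pi_d$. In the even-first order, an odd raising operator replaces an odd
index by an even one. So it kills $\pi_d$ and sends $D_\nu$ into the ideal
generated by the $z_{st}$, which $\pi_d$ annihilates. In the odd-first order the
same argument applies to $\bar\pi_d$ and the $z_{\bar s\bar t}$.
\end{proof}

\begin{stm}{6.3. Theorem}
The scalar products $(v_s,v_t)$ generate $\fA^{\fpe(V)}$.
\end{stm}

\begin{proof}
Let $\lambda$ have $d$ diagonal cells and satisfy (6.1) with $k=0$. Take
$\dim W=d|d$ and $\nu_i=\lambda'_i-d$ for $i\le d$. By Lemma 6.2 and (1.1),
$\pi_dD_\nu$ is a highest vector of type $\lambda$. So every type of $\fI_0$
occurs in $\fR$. Apply Theorem 1.6.
\end{proof}

Let $t$ be the tableau of shape $\rho=((n+2)^{n+1})$ numbered as follows. The
cells on and below the diagonal receive $1,3,5,\dots$, column by column. The
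other cells receive $2,4,6,\dots$, row by row. Thus the pairs $(2l-1,2l)$ occupy
the cells $(j,i)$ and $(i,j+1)$ with $i\le j\le n+1$. Define
$\psi(w_I)=\pm z_{i_1i_2}z_{i_3i_4}\cdots$, where the sign comes from moving a
factor $\Pi$ to each pair by the sign rule. Put $PPf_t(I)=\psi(e_tw_I)$.

\begin{stm}{6.4. Theorem}
The $PPf_t(I)$ with $I$ semistandard generate the ideal of relations among the
$(v_s,v_t)$.
\end{stm}

\begin{proof}
By Lemma 6.1 for large $V$, every type $\lambda$ of $\fR$ satisfies (6.1) with
$k=0$. By Theorem 1.6 a), $\fR[\lambda]$ lies in the kernel exactly when
$d\ge n+1$. Take $\dim W=d|d$. The highest vector $\pi_dD_\nu$ of $\fR[\lambda]$
is then divisible by $\pi_{n+1}$, which has type $\rho$. So $\fR[\rho]$
generates the kernel.

If $I$ has $i$ throughout row $i$, then $\psi(w_I)=\pm\pi_{n+1}$ is a nonzero
element of $\fR[\rho]$. As in Theorem 4.2, it follows that $\psi$ is nonzero on
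$e_tW^{\otimes N}$. Hence the $PPf_t(I)$ form a basis of $\fR[\rho]$.
\end{proof}

\section*{\S 7. The invariants of $\fspe(V)$}

For $n$ even vectors write $X=\binom{P}{\Theta}$, and for $n$ odd vectors write
$X=\binom{\Psi}{Q}$. The square blocks $P,Q$ have even entries. For $k\ge1$ put
$$
p_k=(\det P)^k\prod_{s\le t\le n}(v_s,v_t),\qquad
p_{-k}=(\det Q)^k\prod_{s<t\le n}(v_{\bar s},v_{\bar t}).\eqno(7.1)
$$

\begin{stm}{7.1. Lemma}
We have $p_{\pm k}\in\fI_{\pm k}$.
\end{stm}

\begin{proof}
A matrix $a$ annihilates $B$ if and only if $a_{11}=-a_{00}^\top$, the block
$a_{01}$ is symmetric, and $a_{10}$ is skew. For such $a$,
\begin{align*}
\delta\log\det P&=\tr a_{00}+\tr(a_{01}\Theta P^{-1}),\\
\delta\log\det Q&=-\tr a_{00}+\tr(a_{10}\Psi Q^{-1}).
\end{align*}
The last terms involve only the symmetric part of $\Theta P^{-1}$ and the skew
part of $\Psi Q^{-1}$. These parts are
$$
\tfrac12(P^\top)^{-1}(P^\top\Theta+\Theta^\top P)P^{-1}
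\quad\text{and}\quad
\tfrac12(Q^\top)^{-1}(Q^\top\Psi-\Psi^\top Q)Q^{-1}.
$$
Up to constants, the middle factors are the Gram matrices of the two systems of
vectors. Their entries are odd, so the products in (7.1) annihilate them. Hence
$\delta p_{\pm k}=\pm k(\tr a_{00})\,p_{\pm k}$.
\end{proof}

\begin{stm}{7.2. Theorem}
The algebra $\fA^{\fspe(V)}$ is generated by the scalar products and the
polynomials $p_{\pm k}(J)$, where $k\ge1$ and $J$ is a semistandard filling of
$\rho_k=((n+k+1)^n)$ or of $\rho_{-k}=(n^{n+k-1})$, respectively.
\end{stm}

\begin{proof}
Take $W=V$, so that $\phi$ is injective. The polynomials $\det P$ and $\det Q$
are highest vectors in the even-first and odd-first orders, respectively, and
they are not zero divisors. By Lemmas 6.2 and 7.1,
$$
p_k\,\phi(D_\nu)=(\det P)^k\phi(\pi_nD_\nu),\qquad
p_{-k}\,\phi(D_\nu)=(\det Q)^k\phi(\bar\pi_nD_\nu)
$$
are highest vectors of $\fI_k$ and $\fI_{-k}$ in these orders. By (1.1), their
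types $\lambda$ have $n$ diagonal cells and are given, for $i\le n$, by
$$
(\lambda_i,\lambda'_i)=(\nu_i+n+k+1,\ \nu_i+n)
\quad\text{and}\quad
(\lambda_i,\lambda'_i)=(\nu_i+n,\ \nu_i+n+k-1),
$$
respectively. For $\nu=0$ this shows that $p_{\pm k}$ is nonzero of type
$\rho_{\pm k}$. As $\nu$ varies, we obtain every type allowed by Lemma 6.1.
Hence $\fI_{\pm k}=\fI_{\pm k}[\rho_{\pm k}]\,\fI_0$, and by 1.2 this holds for
all $W$. Now use Theorem 6.3 and 1.8.
\end{proof}

\noindent\emph{Remark.}
The family $p_{-k}(J)$ corresponds to item ii) of \cite[Theorem 7.3]{S3}. The
sequence $J_k$ printed there should be read as $J_{k-1}$, in agreement with the
coefficients next to it. Otherwise the generators of degree $n^2$ would be
missing.

\end{document}
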